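\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\fw}{*_{\rm w}}
\newcommand{\G}{\mathcal G}

\title{\textbf{Free Wreath Products as Monomial Matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule

\begin{abstract}
Let $\G$ be a finite connected graph and let $n \geq 1$. A theorem of Bichon
identifies the quantum automorphism group of $n$ disjoint copies of $\G$ with
the free wreath product $A_{aut}(\G) \fw A_{aut}(X_n)$. We give a short proof,
from the definitions, by showing that the two algebras have the same universal
property. Both classify the $n \times n$ matrices of not necessarily unital
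representations of $A_{aut}(\G)$ whose units form a magic matrix.
\end{abstract}

\noindent
{\small Keywords: Free wreath product, Magic matrix, Quantum automorphism
group, Disjoint union of graphs.}

\bigskip

\hrule

\section{Introduction}

An element of the wreath product $G\,{\rm w}\,S_n$ can be pictured as a
monomial matrix, that is, a permutation matrix in which each $1$ has been
replaced by an element of $G$. In this picture the isomorphism
${\rm Aut}(\G^{\amalg n}) \cong {\rm Aut}(\G)\,{\rm w}\,S_n$, for a connected
graph $\G$, needs almost no proof. One cuts the matrix of an automorphism into
$n^2$ blocks. Each row and each column of blocks contains exactly one non-zero
block, and this block is an automorphism of $\G$.

J. Bichon \cite{Bi2} defined the free wreath product by S. Wang's quantum
permutation group $A_{aut}(X_n)$ \cite{Wa}, and proved
(\cite{Bi2}, Theorem 4.2) that the quantum automorphism groups of \cite{Bi1}
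satisfy
\begin{equation}\label{main}
A_{aut}(\G^{\amalg n}) \cong A_{aut}(\G) \fw A_{aut}(X_n).
\end{equation}
Our aim is to show that cutting into blocks is enough to prove (\ref{main})
too. The substitute for a monomial matrix is a matrix of not necessarily unital
morphisms $\pi_{kl} : A \to B$ such that $(\pi_{kl}(1))$ is magic. The algebra
$A \fw A_{aut}(X_n)$ carries the universal such matrix.

The proof in \cite{Bi2} builds a morphism in each direction by checking the
relations one at a time, with the help of a second presentation of
$A_{aut}(\G)$, the antipode and Wang's universality theorem. Later proofs
concern T. Banica's variant \cite{Ba} of $A_{aut}(\G)$, which has fewer
relations, and also cover more general products of graphs. Banica and Bichon
adapted the original method in \cite{BB1}, and gave a short spectral argument
for regular graphs in \cite{BB2}, Theorem 6.2. The quantum Sabidussi theorem of
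\cite{Ar} rests on the Weisfeiler--Leman algorithm.

Much of the work in \cite{Bi2,BB1,BB2} consists in adding the blocks along a
row and verifying that the sum satisfies the relations of $\G$, and conversely
in verifying the relations of $\G^{\amalg n}$ on products of generators of the
free wreath product. Here we add and cut morphisms rather than matrices. An
orthogonal sum of morphisms is a morphism, and so is the product of a morphism
with a projection commuting with its range, whatever the relations of the source
algebra may be. Thus no computation with the relations inside a block is needed.
We use no adjacency matrix, spectral theory, graph distance or antipode, and the
graph may be directed, be irregular and have loops.

The two ingredients have predecessors. For a group algebra,
Proposition \ref{univ} is Example 2.5 of \cite{Bi2}. The generators it uses also
underlie the work of F. Lemeux and P. Tarrago \cite{LT}, and the presentation by
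corepresentations and intertwiners of P. Fima and L. Pittau \cite{FP}. In
Lemma \ref{blocks}, the comparison of row sums along an edge is taken from
Lemma 4.4 of \cite{Bi2}. In Banica's setting, the idea that a block is a quantum
isomorphism over a corner algebra is found in M. Lupini, L. Man\v{c}inska and
D. Roberson \cite{LMR}, and then in \cite{Do}, Lemma 6.3, and \cite{Me},
Lemma 3.5 and Theorem 3.6. Closest to our lemma is the description of disjoint
unions by quantum isomorphism algebras in Section 5 of \cite{Ar}. The point of
this note is that the block decomposition can be read directly on Bichon's
relations, and that with Proposition \ref{univ} it is the whole proof. None of
these earlier results is assumed.

\medskip

Section 2 contains the universal property and the coproduct. In Section 3 we
recover, as a by-product, the theorems of \cite{Bi2} asserting that a free
wreath product is a quantum group. The isomorphism (\ref{main}) is proved in
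Section 4, which depends only on Section 2.

\medskip

All algebras are complex and unital, the zero algebra being allowed.
\emph{Morphisms are not assumed to be unital unless we say so.} For the
vocabulary of quantum groups we refer to \cite{KS}.

\section{The universal property}

In this section algebras are $C^*$-algebras, morphisms are $*$-homomorphisms and
$\otimes$ is the minimal tensor product. Everything also holds word for word for
plain algebras, with idempotents in place of projections.

We write $e \perp f$ when $ef=fe=0$. A \emph{partition} of a projection $p$ is a
finite family of mutually orthogonal projections with sum $p$. A square matrix
is \emph{$p$-magic} if each of its rows and columns is a partition of $p$, and
\emph{magic} if it is $1$-magic. Wang's algebra $A_{aut}(X_n)$ is the universal
algebra generated by the entries of an $n \times n$ magic matrix $(x_{kl})$. The
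indices $k,l,r$ always run through $\{1,\ldots,n\}$.

\begin{defi}[\cite{Bi2}]
For an algebra $A$, the free wreath product $H = A \fw A_{aut}(X_n)$ is obtained
from the unital free product of $A_{aut}(X_n)$ and $n$ copies
$\nu_1(A), \ldots, \nu_n(A)$ of $A$ by imposing the relations
$\nu_k(a)x_{kl} = x_{kl}\nu_k(a)$ for all $k,l$ and $a \in A$.
\end{defi}

Here are our quantum monomial matrices.

\begin{defi}
A magic family from $A$ to an algebra $B$ is an $n \times n$ matrix of morphisms
$\pi_{kl} : A \to B$ such that the matrix $(\pi_{kl}(1))$ is magic.
\end{defi}

Since $\pi_{kl}(a) = \pi_{kl}(1)\pi_{kl}(a)\pi_{kl}(1)$, a magic family
satisfies
\begin{equation}\label{orth}
\pi_{kl}(a)\pi_{kl'}(b) = \delta_{ll'}\pi_{kl}(ab) \quad ; \quad
\pi_{kl}(a)\pi_{k'l}(b) = \delta_{kk'}\pi_{kl}(ab).
\end{equation}

\begin{prop}\label{univ}
The maps $w_{kl} : a \mapsto \nu_k(a)x_{kl}$ form a magic family from $A$ to
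$H$, and their ranges generate $H$. For any magic family $(\pi_{kl})$ from $A$
to $B$, there is a unique unital morphism $f : H \to B$ such that
$f \circ w_{kl} = \pi_{kl}$ for all $k,l$.
\end{prop}

\noindent
\textbf{Proof}. The projection $x_{kl}$ commutes with $\nu_k(A)$, so $w_{kl}$ is
a morphism. We have $w_{kl}(1) = x_{kl}$ and $\sum_l w_{kl} = \nu_k$, whence the
first assertion and the uniqueness of $f$. By (\ref{orth}), the map
$\pi_k = \sum_l \pi_{kl}$ is a unital morphism, and
$$\pi_k(a)\pi_{kl}(1) = \pi_{kl}(a) = \pi_{kl}(1)\pi_k(a).$$
Hence $\nu_k(a) \mapsto \pi_k(a)$, $x_{kl} \mapsto \pi_{kl}(1)$ defines the
required morphism. $\square$

\medskip

The coproduct is the multiplication of monomial matrices.

\begin{coro}\label{copr}
Let $\Delta_A : A \to A \otimes A$ be a unital morphism. There is a unique
unital morphism $\Delta : H \to H \otimes H$ such that
\begin{equation}\label{delta}
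\Delta \circ w_{kl} = \sum_r (w_{kr} \otimes w_{rl}) \circ \Delta_A .
\end{equation}
\end{coro}

\noindent
\textbf{Proof}. When either $k$ or $l$ is fixed, the $n^2$ projections
$x_{kr} \otimes x_{rl}$ form a partition of $1$. So the right-hand side is a sum
of morphisms with orthogonal ranges, hence a morphism, and these morphisms form
a magic family. $\square$

\medskip

Evaluating (\ref{delta}) at $1$, or summing it over $l$, we find
$$\Delta(x_{kl}) = \sum_r x_{kr} \otimes x_{rl} \quad ; \quad
\Delta(\nu_k(a)) = \sum_r (\nu_k \otimes \nu_r)(\Delta_A(a))\,(x_{kr} \otimes 1).$$
Thus $\Delta$ is the coproduct of \cite{Bi2}.

\section{The quantum group axioms}

This section reproves Theorems 2.3 and 3.2 of \cite{Bi2}, and is not used
afterwards. Call a matrix $v$ \emph{multiplicative} if
$\Delta(v_{ij}) = \sum_h v_{ih} \otimes v_{hj}$. A CQG algebra is a Hopf
$*$-algebra generated by the entries of unitary multiplicative matrices. A
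Woronowicz algebra is a $C^*$-algebra $A$, with a unital morphism
$\Delta_A : A \to A \otimes A$, in which the entries of the unitary
multiplicative matrices having invertible transpose generate a dense
$*$-subalgebra $\mathcal A$. It is full if $A$ is the enveloping $C^*$-algebra
of $\mathcal A$.

\begin{theo}[Bichon]
1) If $A$ is a Hopf algebra, a Hopf $*$-algebra or a CQG algebra, then so is the
algebraic free wreath product $(H,\Delta)$.

\noindent
2) If $A$ is a Woronowicz algebra, then so is the $C^*$-algebraic free wreath
product $(H,\Delta)$. It is full if $A$ is full.
\end{theo}

\noindent
\textbf{Proof}. For a square matrix $v$ over $A$, let $W(v)$ and $W'(v)$ be the
block matrices whose $(k,l)$ blocks are $(w_{kl}(v_{ij}))_{ij}$ and
$(w_{lk}(v_{ij}))_{ij}$ respectively. By (\ref{delta}), $W(v)$ is multiplicative
if $v$ is. By (\ref{orth}), $W(v)$ and $W'(v^{-1})$ are mutually inverse if $v$
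is invertible. Also ${}^tW(v) = W'({}^tv)$, and $W(v)^* = W'(v^*)$ when the
$w_{kl}$ preserve an involution. So $W$ preserves unitarity and the
invertibility of the transpose.

1) The families $(\delta_{kl}\varepsilon_A)$ and $(w_{lk} \circ S_A)$, with
values in $\mathbb C$ and $H^{\rm op}$, are magic. They define unital morphisms
$\varepsilon : H \to \mathbb C$ and $S : H \to H^{\rm op}$. It is enough to
check the axioms on the generators $w_{kl}(a)$. Coassociativity and the counit
axiom are immediate from (\ref{delta}), and (\ref{orth}) gives the antipode
axiom:
$$\sum_r w_{rk}(S_A(a_{(1)}))\,w_{rl}(a_{(2)}) = \delta_{kl}\varepsilon_A(a)1
= \sum_r w_{kr}(a_{(1)})\,w_{lr}(S_A(a_{(2)})).$$
If $A$ is a Hopf $*$-algebra, the relations of $H$ are stable under the
involution $\nu_k(a)^* = \nu_k(a^*)$, $x_{kl}^* = x_{kl}$. The $w_{kl}$ preserve
this involution, and hence so does $\Delta$. If $A$ is a CQG algebra, the
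entries of the $W(v)$, with $v$ unitary and multiplicative, generate $H$.

2) The matrices $W(v)$ show in the same way that $H$ is a Woronowicz algebra,
with dense CQG algebra $\mathcal H$ generated by the $w_{kl}(\mathcal A)$. Let
$A$ be full and let $f$ be a unital $*$-homomorphism from $\mathcal H$ to a
$C^*$-algebra $B$. Each $f \circ w_{kl}$ is unital as a map from $\mathcal A$ to
$f(x_{kl})Bf(x_{kl})$, so it extends to $A$. The extensions form a magic family,
and Proposition \ref{univ} extends $f$ to $H$. $\square$

\section{Application to disjoint copies of a connected graph}

A finite graph is a pair $\G = (V,E)$, with $V$ finite and non-empty and
$E \subset V \times V$. It is connected if any two distinct vertices are joined
by a path, the directions of the edges being ignored. The graph $\G^{\amalg n}$
has vertices $ki$, with $1 \leq k \leq n$ and $i \in V$, and edges $(ki,ki')$,
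with $(i,i') \in E$.

Following \cite{Bi1,Bi2}, $A_{aut}(\G)$ is the universal $C^*$-algebra generated
by the entries of a magic matrix $(u_{ij})_{i,j \in V}$ such that
\begin{align}
u_{ij} &\perp u_{i'j'} &&
\text{if exactly one of $(i,i')$, $(j,j')$ is an edge,} \label{R1} \\
u_{ij}u_{i'j'} &= u_{i'j'}u_{ij} &&
\text{if both $(i,i')$ and $(j,j')$ are edges.} \label{R2}
\end{align}
It is a Woronowicz algebra for $\Delta(u_{ij}) = \sum_h u_{ih} \otimes u_{hj}$.
The original definition also requires that
$$\sum_{(j,j') \in E} u_{ij}u_{i'j'} = 1 = \sum_{(j,j') \in E} u_{ji}u_{j'i'}
\ , \quad (i,i') \in E.$$
This is redundant (see also \cite{SW}): by (\ref{R1}) each sum may be extended
to all pairs $(j,j')$, and it then factors as $1 \cdot 1$.

\begin{theo}[Bichon]\label{thm}
For every finite connected graph $\G$ and every $n \geq 1$, there is an
isomorphism of Woronowicz algebras
$$A_{aut}(\G^{\amalg n}) \longrightarrow A_{aut}(\G) \fw A_{aut}(X_n)$$
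which sends the generator of index $(ki,lj)$ to $\nu_k(u_{ij})x_{kl}$.
\end{theo}

We need one lemma. Let $p$ be a projection in a $C^*$-algebra $B$. A
\emph{$\G$-matrix with unit $p$} is a $p$-magic matrix over $B$, indexed by $V$,
which satisfies (\ref{R1}) and (\ref{R2}). Its entries lie in the $C^*$-algebra
$pBp$, whose unit is $p$. Hence, by the definition of $A_{aut}(\G)$, these
matrices are exactly the $(\pi(u_{ij}))$, where $\pi : A_{aut}(\G) \to B$ is a
morphism with $\pi(1) = p$.

If a matrix $Y$ is indexed by the vertices of $\G^{\amalg n}$, we write
$Y^{kl}_{ij}$ for its $(ki,lj)$ entry, and we call the matrices
$Y^{kl} = (Y^{kl}_{ij})_{i,j \in V}$ its blocks.

\begin{lemm}\label{blocks}
Let $\G$ be connected. Then $Y$ is a $\G^{\amalg n}$-matrix with unit $1$ if and
only if its blocks $Y^{kl}$ are $\G$-matrices whose units $p_{kl}$ form a magic
matrix.
\end{lemm}

\noindent
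\textbf{Proof}. Each of the relations (\ref{R1}), (\ref{R2}) for
$\G^{\amalg n}$ involves two entries of $Y$. Those in which both entries belong
to one block are precisely the relations (\ref{R1}), (\ref{R2}) of $\G$ for that
block. Since no edge joins two different copies of $\G$, the remaining ones are
\begin{equation}\label{cross}
\begin{aligned}
Y^{kl}_{ij} &\perp Y^{kl'}_{i'j'} && \text{if $l \neq l'$ and $(i,i') \in E$,}\\
Y^{kl}_{ij} &\perp Y^{k'l}_{i'j'} && \text{if $k \neq k'$ and $(j,j') \in E$.}
\end{aligned}
\end{equation}
So we have to show that the following are equivalent:

\smallskip

(a) $Y$ is magic and satisfies (\ref{cross});

(b) there is a magic matrix $(p_{kl})$ such that each $Y^{kl}$ is
$p_{kl}$-magic.

\smallskip

Assume (b). Each row or column of $Y$ is obtained by partitioning the terms of a
row or column of $(p_{kl})$, so $Y$ is magic. Relations (\ref{cross}) hold
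because $Y^{kl}_{ij} \leq p_{kl}$.

Assume (a). Fix $k$ and put $e_i^l = \sum_j Y^{kl}_{ij}$, so that $(e_i^l)_l$ is
a partition of $1$ for each $i$. If $(i,i') \in E$, then (\ref{cross}) gives
$e_i^l e_{i'}^{l'} = 0$ whenever $l \neq l'$, and therefore
$$e_i^l = e_i^l \sum_{l'} e_{i'}^{l'} = e_i^l e_{i'}^l
= \Big(\sum_{l'} e_i^{l'}\Big) e_{i'}^l = e_{i'}^l .$$
As $\G$ is connected, all the rows of $Y^{kl}$ have the same sum $p_{kl}$.
Condition (a) is invariant under transposition, so all the columns of $Y^{kl}$
have the same sum $q_{kl}$. Adding all the entries of the block gives
$|V|\,p_{kl} = |V|\,q_{kl}$, and thus $Y^{kl}$ is $p_{kl}$-magic. Finally, each
row or column of $(p_{kl})$ is obtained by grouping the terms of a row or column
of $Y$, so $(p_{kl})$ is magic. $\square$

\subsection*{Proof of Theorem \ref{thm}}

Put $A = A_{aut}(\G)$ and $H = A \fw A_{aut}(X_n)$, and let $U$ be the matrix of
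generators of $A_{aut}(\G^{\amalg n})$. Lemma \ref{blocks} says that the
$\G^{\amalg n}$-matrices with unit $1$ over a $C^*$-algebra $B$ are exactly
those of the form
$$Y^{kl}_{ij} = \pi_{kl}(u_{ij}),$$
where $(\pi_{kl})$ is a magic family from $A$ to $B$. Now $U$ is the universal
such matrix by definition, and $(w_{kl})$ is the universal magic family by
Proposition \ref{univ}. So there are unital morphisms in both directions between
$A_{aut}(\G^{\amalg n})$ and $H$ which exchange $U^{kl}_{ij}$ and
$w_{kl}(u_{ij}) = \nu_k(u_{ij})x_{kl}$. These elements generate the respective
algebras, hence the two morphisms are mutually inverse. They preserve the
coproducts, since (\ref{delta}) gives
$$\Delta(w_{kl}(u_{ij})) = \sum_{r,h} w_{kr}(u_{ih}) \otimes w_{rl}(u_{hj}),$$
while $\Delta(U^{kl}_{ij}) = \sum_{r,h} U^{kr}_{ih} \otimes U^{rl}_{hj}$.
$\square$

\begin{rem}
Omitting (\ref{R2}) from the definition gives Banica's quantum automorphism
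group \cite{Ba,SW}. Omitting it throughout this section proves
Theorem \ref{thm} for that quantum group as well.
\end{rem}

\begin{thebibliography}{99}

\small

\bibitem{Ar} A.S. \textsc{\'Arnad\'ottir}, J. \textsc{van Dobben de Bruyn},
P.N. \textsc{Kar}, D.E. \textsc{Roberson}, P. \textsc{Zeman},
Quantum Sabidussi's theorem, arXiv:2402.12344.

\bibitem{Ba} T. \textsc{Banica}, Quantum automorphism groups of homogeneous
graphs, J. Funct. Anal. 224 (2005), 243--280.

\bibitem{BB1} T. \textsc{Banica}, J. \textsc{Bichon}, Free product formulae for
quantum permutation groups, J. Inst. Math. Jussieu 6 (2007), 381--414.

\bibitem{BB2} T. \textsc{Banica}, J. \textsc{Bichon}, Quantum automorphism
groups of vertex-transitive graphs of order $\leq 11$, J. Algebraic Combin. 26
(2007), 83--105.

\bibitem{Bi1} J. \textsc{Bichon}, Quantum automorphism groups of finite graphs,
Proc. Amer. Math. Soc. 131 (2003), 665--673.

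\bibitem{Bi2} J. \textsc{Bichon}, Free wreath product by the quantum permutation
group, Algebr. Represent. Theory 7 (2004), 343--362; arXiv:math/0107029.

\bibitem{Do} J. \textsc{van Dobben de Bruyn}, P.N. \textsc{Kar},
D.E. \textsc{Roberson}, S. \textsc{Schmidt}, P. \textsc{Zeman},
Quantum automorphism groups of trees, arXiv:2311.04891.

\bibitem{FP} P. \textsc{Fima}, L. \textsc{Pittau}, The free wreath product of a
compact quantum group by a quantum automorphism group, J. Funct. Anal. 271
(2016), 1996--2043.

\bibitem{KS} A. \textsc{Klimyk}, K. \textsc{Schm\"udgen},
{\sl Quantum groups and their representations}, Springer, 1997.

\bibitem{LT} F. \textsc{Lemeux}, P. \textsc{Tarrago}, Free wreath product
quantum groups: the monoidal category, approximation properties and free
probability, J. Funct. Anal. 270 (2016), 3828--3883.

\bibitem{LMR} M. \textsc{Lupini}, L. \textsc{Man\v{c}inska},
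D.E. \textsc{Roberson}, Nonlocal games and quantum permutation groups,
J. Funct. Anal. 279 (2020), 108592.

\bibitem{Me} P. \textsc{Meunier}, Quantum properties of $\mathcal F$-cographs,
arXiv:2312.01516.

\bibitem{SW} S. \textsc{Schmidt}, M. \textsc{Weber}, Quantum symmetries of graph
$C^*$-algebras, Canad. Math. Bull. 61 (2018), 848--864.

\bibitem{Wa} S. \textsc{Wang}, Quantum symmetry groups of finite spaces,
Comm. Math. Phys. 195 (1998), 195--211.

\end{thebibliography}

\end{document}
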